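\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\algA}{\alg{A}}
\newcommand{\algB}{\alg{B}}
\newcommand{\algC}{\alg{C}}
\newcommand{\algS}{\alg{S}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HSP}{HSP}
\DeclareMathOperator{\ISP}{ISP}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Dualizability in residually small modular varieties]{Dualizable algebras in residually small congruence modular varieties}
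\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the dualizable finite algebras in residually small congruence modular varieties by a decidable condition, and show that all of them are strongly dualizable. This settles the dualizability problem for these varieties. We also prove that no finite Mal'cev algebra with a non-Abelian supernilpotent congruence is dualizable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this article is the theory of natural dualities, which Davey and Werner~\cite{DW} developed from the dualities of Stone, Priestley and Pontryagin. A finite algebra $\algA$ is \emph{dualizable} if every algebra $\algB$ in the quasivariety $\ISP(\algA)$ can be recovered as the algebra of continuous structure-preserving maps from $\Hom(\algB,\algA)$ to $A$. The central open problem of the theory is the \emph{dualizability problem}: which finite algebras are dualizable, and is this property decidable? Two related questions are whether finitely many relations suffice for a duality, and whether a duality can be upgraded to a \emph{strong} one; see~\cite{CD,PD}.

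In congruence distributive varieties, a finite algebra is dualizable if and only if it has a near unanimity term~\cite{DW,DHM}. Congruence modular varieties have proved harder, and were first studied class by class. Quackenbush and Szab\'o~\cite{QS1} showed that the Sylow subgroups of a dualizable group are Abelian, and Nickodemus~\cite{Nick} proved the converse. Rings were treated in~\cite{CISSW,Szabo}, and affine algebras in~\cite{Gil,KS16}.

Two general results are known for congruence modular varieties. Moore~\cite{Moore} proved that a dualizable algebra must have a \emph{cube term}. Kearnes and Szendrei~\cite{KS16} proved that an algebra with a cube term is dualizable if it satisfies their \emph{split centralizer condition}; see also~\cite{KMS}. Their condition forces the algebra to generate a residually small variety, and it accounts for all the positive results above. However, a cube term and residual smallness are not enough: Idziak showed that the group $S_3$, expanded by all constants, is not dualizable (see~\cite{KS16}). To our knowledge, the dualizability problem has remained open for residually small varieties, even for Mal'cev algebras. Less is known about strong dualities. They have been obtained, for instance, for algebras with a near unanimity term~\cite{CD}, groups with cyclic Sylow subgroups~\cite{QS2} and affine algebras~\cite{BGS}.

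Our starting point is the method by which Fioravanti, Kompatscher, Rossi and Vucaj~\cite{FKRV} obtain relational bases of three-element Mal'cev algebras. Following~\cite{KS12}, they factor a critical relation by its coordinate kernels. What remains is a linear equation over a fixed quotient, which they cut into short equations by naming partial sums. In a primitive positive definition, a partial sum is simply a quantified variable. In a duality, it has to be recorded by homomorphisms into $\algA$. We determine exactly when such homomorphisms exist.

For a congruence $\nu$ of an algebra $\algS$, consider the subalgebra
\[
\algS[\nu]=\{(s,\,t/[\nu,\nu])\mid (s,t)\in\nu\}\ \leq\ \algS\times \algS/[\nu,\nu].
\]
Our main result, Theorem~\ref{thm:main}, states that a finite algebra $\algA$ in a residually small congruence modular variety is dualizable if and only if it has a cube term and $\algS[\nu]\in\ISP(\algA)$ for all $\algS\leq\algA$ and $\nu\in\Con(\algS)$. In this case $\algA$ even has a strong duality of finite type. It follows that dualizability is decidable for these algebras, that every dualizable finite group is strongly dualizable, and that the split centralizer condition is not necessary.

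We do not solve the problem for residually large varieties, which can also contain dualizable generators~\cite{BM}. Our condition remains necessary there, and we establish a second obstruction. By Theorem~\ref{thm:supernil}, a finite Mal'cev algebra is inherently non-dualizable as soon as some finite member of its variety has a non-Abelian supernilpotent congruence. Bentz and Mayr~\cite{BM} had shown this for nilpotent algebras that themselves have such a congruence.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects the definitions from duality theory. In Section~\ref{sec:commutator} we recall some commutator theory and derive a separation lemma from the structure of critical relations. We then proceed as follows:
\begin{enumerate}[(i)]
\item Section~\ref{sec:without} shows that our condition is necessary.
\item Section~\ref{sec:with} shows that it yields a strong duality.
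\item Section~\ref{sec:supernil} deals with supernilpotent congruences.
\end{enumerate}
The main result and its consequences are in Section~\ref{sec:main}, and Section~\ref{sec:future} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We fix our notation and recall the basics of natural dualities. Our reference for this material is~\cite{CD}.

\subsection*{Basic notation}
Algebras are written in boldface and have non-empty universes. We write $\HSP(\algA)$ for the variety generated by $\algA$, and $\ISP(\algA)$ for the class of algebras that embed into a power of $\algA$. Thus $\algB\in\ISP(\algA)$ if and only if the homomorphisms $\algB\to\algA$ separate the points of $B$. The \emph{index} of a congruence is the number of its classes. A constant tuple with value $a$ is denoted by $\boldsymbol a$.

For finite $\algA$, the set $\Hom(\algB,\algA)$ is closed in the product space $A^B$, and hence compact. For $Y\subseteq\Hom(\algB,\algA)$ we set $\eta_Y=\bigcap_{x\in Y}\ker x$, and we write $\eta_x$ for $\ker x$.

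\subsection{Natural dualities}
Let $\algA$ be a finite algebra. An \emph{algebraic relation} is a subuniverse of a finite power of $\algA$. An \emph{algebraic partial operation} is a homomorphism from an algebraic relation to $\algA$; the nullary ones correspond to one-element subalgebras. An \emph{alter ego} of $\algA$ is a structure $\mathbb A$ on the discrete space $A$ that consists of algebraic relations and algebraic partial operations. It has \emph{finite type} if there are finitely many of them.

For $\algB\in\ISP(\algA)$, the set $\Hom(\algB,\algA)$ is a closed substructure of $\mathbb A^B$. Every $b\in B$ defines a continuous homomorphism $h\mapsto h(b)$ from this structure to $\mathbb A$, called an \emph{evaluation}.

\begin{definition}
An alter ego $\mathbb A$ \emph{dualizes} $\algA$ if, for all $\algB\in\ISP(\algA)$, every continuous homomorphism $\Hom(\algB,\algA)\to\mathbb A$ is an evaluation. It \emph{strongly dualizes} $\algA$ if, in addition, every closed substructure $X$ of a power $\mathbb A^I$, $I\neq\emptyset$, is \emph{term-closed}: for each $y\in A^I\setminus X$ there are two $I$-ary term operations of $\algA$ that agree on $X$ and differ at $y$. We call $\algA$ \emph{(strongly) dualizable} if some alter ego (strongly) dualizes it.
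\end{definition}

Every strong duality is full, that is, a dual equivalence between $\ISP(\algA)$ and the category of closed substructures of non-zero powers of $\mathbb A$. A finite algebra $\algS$ is \emph{inherently non-dualizable} if no finite $\algA$ with $\algS\in\ISP(\algA)$ is dualizable.

\subsection{Ghost elements}
Our negative results use the standard ghost element method (see~\cite{CD,PD}) in the following form.

\begin{lemma}\label{lem:ghost}
Let $\algA$ be finite, $\algS\in\ISP(\algA)$, $\algB\leq\algS^I$ and $g\in S^I\setminus B$. Assume that there are $N\in\N$ and an infinite family $(g_j)_{j\in J}$ in $B$ such that
\begin{enumerate}
\item for each $i\in I$, we have $g_j(i)=g(i)$ for all but finitely many $j$;
\item for each $h\in\Hom(\algB,\algA)$, the map $j\mapsto h(g_j)$ is constant outside a set of at most $N$ indices.
\end{enumerate}
Then $\algA$ is not dualizable.
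\end{lemma}

\begin{proof}
Let $\alpha(h)$ be the constant value in (2). It is the majority value of $h$ on any $2N+1$ fixed members of the family, so $\alpha$ is continuous. On every finite set of homomorphisms, $\alpha$ agrees with the evaluation at some $g_j$. Hence $\alpha$ preserves all algebraic relations and partial operations. Suppose that $\alpha$ is the evaluation at $x\in B$. Then $f(x(i))=\alpha(f\circ\pr_i)=f(g(i))$ for all $i\in I$ and $f\in\Hom(\algS,\algA)$. Thus $g=x\in B$, a contradiction.
\end{proof}

\section{Cube terms and commutator theory}\label{sec:commutator}

We use the following standard properties of the commutator.

\begin{theorem}[{\cite[Chapters 4 and 5]{FM}}]\label{thm:commutator}
In a congruence modular variety, the following hold:
\begin{enumerate}
\item The commutator is symmetric, distributes over arbitrary joins, and satisfies $[\alpha,\beta]\leq\alpha\wedge\beta$.
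\item If $f$ is a surjective homomorphism, then $f^{-1}([\alpha,\beta])=[f^{-1}(\alpha),f^{-1}(\beta)]\vee\ker f$.
\item There is a term $d$ with $d(x,x,y)\approx y$ such that the following holds for every Abelian congruence $\nu$ of an algebra $\algB$. Each $\nu$-class, with any element chosen as zero, is an Abelian group in which $d(x,y,z)=x-y+z$. Moreover, $d$ is a homomorphism from $\{(x,y,z)\mid x\,\nu\,y\,\nu\,z\}$ to $\algB$.
\end{enumerate}
\end{theorem}

A variety is \emph{residually small} if the cardinalities of its subdirectly irreducible members are bounded.

\begin{theorem}[{\cite[Chapter 10]{FM}}]\label{thm:RS}
Let $\algA$ be a finite algebra in a congruence modular variety. Then $\HSP(\algA)$ is residually small if and only if the congruences of all its members satisfy
\begin{equation}\label{eq:C1}
\alpha\wedge[\beta,\beta]=[\alpha\wedge\beta,\beta].
\end{equation}
In this case there is a finite bound on the size of its subdirectly irreducible members.
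\end{theorem}

\begin{lemma}\label{lem:distributive}
Let $\algB$ lie in a congruence modular variety that satisfies \eqref{eq:C1}, and let $\alpha,\beta\leq\nu$ be congruences of $\algB$. For $\psi=[\nu,\nu]$ we have $(\alpha\vee\psi)\wedge(\beta\vee\psi)=(\alpha\wedge\beta)\vee\psi$.
\end{lemma}

\begin{proof}
By \eqref{eq:C1},
\[
\psi\wedge(\alpha\vee\beta)=[\alpha\vee\beta,\nu]=[\alpha,\nu]\vee[\beta,\nu]=(\psi\wedge\alpha)\vee(\psi\wedge\beta).
\]
Three elements of a modular lattice that satisfy one instance of the distributive law generate a distributive sublattice \cite[Chapter II]{Birkhoff}.
\end{proof}

A \emph{$k$-cube term} is a term $t$ that satisfies $k$ identities $t(z_{i1},\dots,z_{il})\approx x$, where all $z_{ij}\in\{x,y\}$ and for each $j$ some $z_{ij}$ is $y$; see~\cite{BIMMVW}. A Mal'cev term is a $2$-cube term, and every $k$-cube term is a $(k+1)$-cube term.

\begin{theorem}[\cite{Moore}]\label{thm:moore}
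Every dualizable finite algebra in a congruence modular variety has a cube term.
\end{theorem}

\begin{definition}
A relation $R\leq\algC^l$ on a finite algebra is \emph{critical} if it is $\wedge$-irreducible among the subuniverses of $\algC^l$ and depends on each coordinate. It has the \emph{parallelogram property} if, for every partition of the coordinates into two sets, $(u,v),(u',v),(u,v')\in R$ implies $(u',v')\in R$.
\end{definition}

Let $R$ have the parallelogram property, and fix such a partition. The pairs $(u,u')$ with $(u,v),(u',v)\in R$ for some $v$ form a congruence of the projection of $R$ to the first set. This is the \emph{coordinate kernel} of that set. Replacing $u$ by an element of its class does not affect whether $(u,v)\in R$; compare \cite[Lemma 3.5]{FKRV}.

\begin{theorem}[{\cite[Section 3]{KS12}}]\label{thm:parallelogram}
If a finite algebra has a $k$-cube term, then its critical relations of arity at least $k$ have the parallelogram property.
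\end{theorem}

In the next lemma we shorten a critical relation by merging two coordinates along their common kernel. This plays the role of forming a partial sum.

\begin{lemma}\label{lem:separation}
Let $\algA$ be a finite algebra with a $k$-cube term, $k\geq3$, and assume that the subdirectly irreducible members of $\HSP(\algA)$ have at most $m$ elements. Let $\algC\in\HSP(\algA)$ be generated by a subalgebra $\algB$ and an element $g\notin B$. Then $\algC$ has a congruence $\theta$ of index at most $m^k$ with $(g/\theta)\cap B=\emptyset$.
\end{lemma}

\begin{proof}
First let $\algC$ be finite. Choose $\theta$ maximal with $(g/\theta)\cap B=\emptyset$. After factoring by $\theta$, we may assume that $\theta=0_\algC$. Since $B\cup\{g\}$ generates $\algC$, the set $B$ then meets every class of every non-zero congruence. Write $0_\algC=\delta_1\wedge\dots\wedge\delta_l$ as an irredundant meet of $\wedge$-irreducible congruences. It suffices to show that $l<k$, so suppose that $l\geq k$.

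The subuniverse
\[
R_0=\{(c_1,\dots,c_l)\in C^l\mid \text{there is } b\in B \text{ with } c_i\,\delta_i\,b \text{ for all } i\}
\]
does not contain $\boldsymbol g$. Let $R\supseteq R_0$ be a maximal subuniverse with $\boldsymbol g\notin R$; it is $\wedge$-irreducible. By irredundancy, for each $i$ there is $b_i\in B$ with $b_i\,\delta_j\,g$ for all $j\neq i$. Replacing the $i$-th entry of $\boldsymbol g$ by $b_i$ gives a tuple in $R_0$. Thus $R$ is critical, and it has the parallelogram property by Theorem~\ref{thm:parallelogram}.

Let $\rho$ be the coordinate kernel of $\{1,2\}$. As $\delta_1\wedge\delta_2\neq0_\algC$, every pair $(c,c)$ lies in $\pr_{1,2}(R)$. Hence
\[
\theta'=\{(c,c')\mid (c,c)\,\rho\,(c',c')\}\cap\delta_3\cap\dots\cap\delta_l
\]
is a congruence of $\algC$. It contains $(b_1,b_2)$, because $(b_i,b_i,g,\dots,g)\in R_0$ for $i=1,2$. Moreover $b_1\neq b_2$, since otherwise $b_1=g$. So $\theta'\neq0_\algC$, and there is $b\in B$ with $b\,\theta'\,g$. But then $(b,b,g,\dots,g)\in R$ and $(b,b)\,\rho\,(g,g)$, which gives the contradiction $\boldsymbol g\in R$.

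In general, $\algC$ is the directed union of the finite subalgebras $\algC_F$ generated by $F\cup\{g\}$, where $F$ ranges over the finite subalgebras of $\algB$. For each $F$, the congruences $\theta$ of $\algC_F$ with index at most $m^k$ and $(g/\theta)\cap F=\emptyset$ form a non-empty finite set. These sets form an inverse system under restriction, and any element of its limit yields the required congruence.
\end{proof}

\section{Algebras without the linearization property}\label{sec:without}

For a congruence $\nu$ of $\algS$, we write $\bar\algS=\algS/[\nu,\nu]$ and $\bar s=s/[\nu,\nu]$.

\begin{definition}\label{def:linearization}
The \emph{linearization} of $\nu\in\Con(\algS)$ is the subalgebra $\algS[\nu]$ of $\algS\times\bar\algS$ with universe $\{(s,\bar t)\mid s\,\nu\,t\}$. A finite algebra $\algA$ has the \emph{linearization property} if $\algS[\nu]\in\ISP(\algA)$ for all $\algS\leq\algA$ and $\nu\in\Con(\algS)$.
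\end{definition}

The requirement is automatic if $[\nu,\nu]=0_\algS$ or $[\nu,\nu]=\nu$, since then $\algS[\nu]$ embeds into $\algS^2$.

For the rest of this section, let $\algA$ be a $q$-element algebra in a congruence modular variety, let $\algS\leq\algA$, and let $\nu\in\Con(\algS)$. Let $B$ be the set of all tuples $x=(x_0,x_1,x_2,\dots,x_\infty)$ over $S$ such that all entries lie in one $\nu$-class, $x_i=x_\infty$ for all but finitely many $i$, and
\begin{equation}\label{eq:sum}
\bar x_0=\bar x_1+\bar x_2+\bar x_3+\cdots.
\end{equation}
The sum is taken in the group of Theorem~\ref{thm:commutator}(3) with zero $\bar x_\infty$. It is computed by iterating $d$, so $B$ is the universe of a subalgebra $\algB$ of a power of $\algS$. Note that $B$ contains all constant tuples.

For distinct positive integers $i,j$, let $\lambda_i\in\Con(\algB)$ relate the tuples that agree outside $\{i\}$, and let $\kappa_{ij}$ relate those that agree outside $\{i,j\}$. Changing the $i$-th entry of a tuple within its $[\nu,\nu]$-class gives a $\lambda_i$-related tuple of $B$.

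\begin{lemma}\label{lem:fewbad}
For every $h\in\Hom(\algB,\algA)$, at most $q^q$ positive integers $i$ satisfy $\lambda_i\nleq\ker h$.
\end{lemma}

\begin{proof}
We first show that $\lambda_i=[\kappa_{ij},\kappa_{il}]$ for distinct $i,j,l$. Clearly $[\kappa_{ij},\kappa_{il}]\leq\kappa_{ij}\wedge\kappa_{il}=\lambda_i$. Let $\eta=\ker\pr_i$. If $s\,\nu\,t$, then $\boldsymbol s$ is $\kappa_{ij}$-related to the tuple of $B$ with entries $t$ at $i$, $d(s,t,s)$ at $j$, and $s$ elsewhere. Hence $\kappa_{ij}\vee\eta=\pr_i^{-1}(\nu)$, and likewise for $\kappa_{il}$. By Theorem~\ref{thm:commutator} and \eqref{eq:sum},
\[
[\kappa_{ij},\kappa_{il}]\vee\eta=\pr_i^{-1}([\nu,\nu])\geq\lambda_i .
\]
Since $\lambda_i\wedge\eta=0_\algB$, the modular law gives $\lambda_i=[\kappa_{ij},\kappa_{il}]$.

Let $\theta=\ker h$; at most $q^q$ congruences lie above $\theta$. Suppose that $q^q+1$ indices $i$ satisfy $\lambda_i\nleq\theta$, and extend them to pairwise disjoint triples $(i,j,l)$ of distinct positive integers. Two of the triples satisfy $\kappa_{ij}\vee\theta=\kappa_{i'j'}\vee\theta$. Therefore
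\[
\lambda_i\leq[\kappa_{i'j'}\vee\theta,\kappa_{il}]\leq(\kappa_{i'j'}\wedge\kappa_{il})\vee\theta=\theta,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:necessary}
Every dualizable finite algebra in a congruence modular variety has the linearization property.
\end{theorem}

\begin{proof}
Assume that $\algS[\nu]\notin\ISP(\algA)$. Then two distinct elements of $\algS[\nu]$ are identified by every homomorphism into $\algA$. The first projection is such a homomorphism, so they have the form $(a,\bar t)$ and $(a,\bar u)$. Apply the polynomial $z\mapsto d(z,(a,\bar u),(a,\bar a))$ and set $b=d(t,u,a)$. We obtain that $a\,\nu\,b$, that $\bar a\neq\bar b$, and that
\begin{equation}\label{eq:identified}
f(a,\bar b)=f(a,\bar a)\quad\text{for all } f\in\Hom(\algS[\nu],\algA).
\end{equation}

For $i\geq1$, let $g_i\in B$ have entry $b$ at $0$ and at $i$, and entry $a$ elsewhere. Let $g$ have entry $b$ at $0$ and $a$ elsewhere. Then $g$ violates \eqref{eq:sum}, so $g\notin B$. By Lemmata~\ref{lem:ghost} and~\ref{lem:fewbad}, it suffices to show that $h(g_i)=h(g_j)$ whenever $h\in\Hom(\algB,\algA)$, $i\neq j$, and $\lambda_i,\lambda_j\leq\ker h$.

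Let $\algB_{ij}\leq\algB$ consist of the tuples that are constant outside $\{i,j\}$. The map $x\mapsto(x_\infty,\bar x_i)$ is a homomorphism from $\algB_{ij}$ onto $\algS[\nu]$. By \eqref{eq:sum}, two tuples with the same image also have the same $\bar x_j$, so they are related by $\lambda_i\vee\lambda_j$. Hence the restriction of $h$ to $\algB_{ij}$ factors through $\algS[\nu]$. Now \eqref{eq:identified} gives $h(y)=h(\boldsymbol a)$, where $y$ has entries $b$ at $i$, $d(a,b,a)$ at $j$, and $a$ elsewhere. Consequently
\[
h(d(y,\boldsymbol a,g_j))=h(d(\boldsymbol a,\boldsymbol a,g_j))=h(g_j).
\]
The tuple $d(y,\boldsymbol a,g_j)$ agrees with $g_i$ outside $\{i,j\}$, and it agrees with $g_i$ modulo $[\nu,\nu]$ at $i$ and $j$. So its image under $h$ is also $h(g_i)$.
\end{proof}

\section{Algebras with the linearization property}\label{sec:with}

Throughout this section, $\algA$ is a $q$-element algebra in a residually small congruence modular variety. We assume that it has a $k$-cube term, $k\geq 3$, and the linearization property. Let $m$ bound the size of the subdirectly irreducible members of $\HSP(\algA)$, and set
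\[
r=mq^4(q+1)^q,\qquad n=(q+m^k)r .
\]

\begin{definition}\label{def:saturated}
Let $\algB\in\ISP(\algA)$. A set $X\subseteq\Hom(\algB,\algA)$ is \emph{saturated} if
\begin{enumerate}
\item $X$ is topologically closed and $\eta_X=0_\algB$;
\item $X$ contains every $h\in\Hom(\algB,\algA)$ such that $\eta_Z\leq\ker h$ for some $Z\subseteq X$ with $1\leq|Z|\leq n$.
\end{enumerate}
\end{definition}

Our aim is to show that every small quotient of $\algB$ factors through a bounded number of members of $X$. The first step is a variant of the generalized J\'onsson lemma \cite[Chapter 10]{FM}.

\begin{lemma}\label{lem:jonsson}
Let $X\subseteq\Hom(\algB,\algA)$ be saturated, and let $\algB/\delta$ be subdirectly irreducible. Then there are a congruence $\nu\geq\delta$ and a non-empty set $Y\subseteq X$ such that $\eta_x\leq\nu$ for all $x\in Y$, and
\begin{equation}\label{eq:jonsson}
\bigcap_{x\in Y}\bigl(\eta_x\vee[\nu,\nu]\bigr)\leq\delta .
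\end{equation}
\end{lemma}

\begin{proof}
Let $\delta^*$ be the unique cover of $\delta$, let $\nu$ be the largest congruence with $[\nu,\delta^*]\leq\delta$, and set $\psi=[\nu,\nu]$. By \eqref{eq:C1}, the congruence $[\nu/\delta,\nu/\delta]$ of $\algB/\delta$ meets the monolith trivially. Hence $\psi\leq\delta$.

For $u,v\in B$, the set $\{x\mid x(u)\neq x(v)\}$ is compact. So for every downward directed family of closed sets $Y_i\subseteq X$ we have
\begin{equation}\label{eq:directed}
\eta_{\bigcap_i Y_i}=\bigcup_i\eta_{Y_i}.
\end{equation}
By Zorn's lemma, there is a minimal closed $Y\subseteq X$ with $\eta_Y\leq\delta$. It is non-empty, as $\delta\neq1_\algB$. Let $x\in Y$, and let $U$ be a clopen neighborhood of $x$. By minimality, $\delta^*\leq\delta\vee\eta_{Y\setminus U}$. Thus
\[
[\eta_{Y\cap U},\delta^*]\leq\delta\vee(\eta_{Y\cap U}\wedge\eta_{Y\setminus U})=\delta,
\]
that is, $\eta_{Y\cap U}\leq\nu$. Letting $U$ vary, we obtain $\eta_x\leq\nu$ from \eqref{eq:directed}.

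Finally, let $(u,v)$ lie in the left-hand side of \eqref{eq:jonsson}. By \eqref{eq:directed}, every $x\in Y$ has a clopen neighborhood $U$ with $(u,v)\in\eta_{Y\cap U}\vee\psi$. Finitely many of these neighborhoods cover $Y$. Lemma~\ref{lem:distributive} then gives $(u,v)\in\eta_Y\vee\psi\leq\delta$.
\end{proof}

In the second step we sort the members of $Y$ into boundedly many types and add up those of the same type. Sums of this kind are also used in~\cite{KS16,Gil}. The linearization property ensures that they can be recovered from $X$.

\begin{lemma}\label{lem:factor}
Let $X\subseteq\Hom(\algB,\algA)$ be saturated, and let $\theta\in\Con(\algB)$ have finite index $l$. Then $\eta_Z\leq\theta$ for some $Z\subseteq X$ with $|Z|\leq lr$.
\end{lemma}

\begin{proof}
The congruence $\theta$ is a meet of at most $l$ congruences $\delta$ with subdirectly irreducible quotient. So it suffices to find, for each such $\delta$, a set $Z\subseteq X$ with $|Z|\leq r$ and $\eta_Z\leq\delta$. Let $\nu$ and $Y$ be as in Lemma~\ref{lem:jonsson}, and set $\psi=[\nu,\nu]\leq\delta$. Note that $\nu$ has at most $q$ classes.

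For $x\in Y$, the images $x(K)$ of the $\nu$-classes $K$ are the classes of a congruence $\nu_x$ of $\algS_x=x(\algB)$. Call the map $K\mapsto x(K)$ the \emph{type} of $x$. There are at most $(q+1)^q$ types; let $Y_0\subseteq Y$ contain one representative of each. Let $\bar x\colon\algB\to\bar\algS_x=\algS_x/[\nu_x,\nu_x]$ be induced by $x$. By Theorem~\ref{thm:commutator}(2), $\ker\bar x=\eta_x\vee\psi$.

For $y\in Y_0$, let $G_y$ be the set of all $\varphi\in\Hom(\algB,\bar\algS_y)$ such that $(y,\varphi)$ maps $\algB$ into $\algS_y[\nu_y]$ and
\[
f\circ(y,\varphi)\in X\quad\text{for all } f\in\Hom(\algS_y[\nu_y],\algA).
\]
The set $G_y$ is compact, because $X$ is closed. It has three further properties.
\begin{enumerate}[(a)]
\item \emph{If $x\in Y$ has the same type as $y$, then $\bar x\in G_y$.} Indeed, $y(u)\,\nu_y\,x(u)$ for all $u\in B$, and the kernel of $f\circ(y,\bar x)$ contains $\eta_{\{x,y\}}$.
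\item \emph{If $\varphi\in G_y$, then $\ker(y,\varphi)=\eta_Z$ for some $Z\subseteq X$ with $1\leq|Z|\leq q^2$.} Indeed, $\algS_y[\nu_y]$ lies in $\ISP(\algA)$ and has at most $q^2$ elements. So at most $q^2$ homomorphisms $f$ are needed to separate its points.
\item \emph{If $\varphi_1,\varphi_2,\varphi_3\in G_y$, then $\varphi=d(\varphi_1,\varphi_2,\varphi_3)\in G_y$.} By Theorem~\ref{thm:commutator}(3), $(y,\varphi)$ is a homomorphism into $\algS_y[\nu_y]$. By (b), its kernel contains $\eta_Z$ for some $Z\subseteq X$ with $1\leq|Z|\leq3q^2\leq n$. Now use that $X$ is saturated.
\end{enumerate}

Fix a $\nu$-class $K$ and $o\in K$. We regard $\bar K=K/\psi$ as a discrete Abelian group with zero $o/\psi$. The $\delta$-classes in $K$ correspond to the cosets of a subgroup $D\leq\bar K$ of index at most $m$. For $y\in Y_0$, the set $L_y=\bar y(K)$ is an Abelian group of order at most $q$ with zero $\bar y(o)$.

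Every $\varphi\in G_y$ maps $\nu$ into an Abelian congruence, so $\psi\leq\ker\varphi$. As $\varphi$ preserves $d$, it induces a group homomorphism
\[
\varphi_K\colon\bar K\to L_y,\qquad u/\psi\mapsto\varphi(u)-\varphi(o).
\]
By (a) and (c), these maps form a coset in $\Hom(\bar K,L_y)$ that contains $\bar y_K$. Since $\bar y_K$ has finite order,
\[
H_y=\{\varphi_K+j\,\bar y_K\mid\varphi\in G_y,\ j\in\Z\}
\]
is a compact subgroup of $\Hom(\bar K,L_y)$. Let $\widehat{L}_y$ be the character group of $L_y$. The characters
\begin{equation}\label{eq:characters}
\sum_{y\in Y_0}\ \sum_{\xi\in\widehat L_y}\xi\circ h_{y,\xi},\qquad h_{y,\xi}\in H_y,
\end{equation}
form a closed subgroup $\Gamma$ of the character group of $\bar K$. If all members of $\Gamma$ vanish at $u/\psi$, then $\bar x(u)=\bar x(o)$ for all $x\in Y$ by (a), and hence $u/\psi\in D$ by \eqref{eq:jonsson}. By Pontryagin duality, $\Gamma$ therefore contains every character that vanishes on $D$.

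There are at most $m$ such characters, and each has a representation \eqref{eq:characters} involving at most $q(q+1)^q$ pairs $(y,\varphi)$. Collect these pairs for all classes $K$. By (b), the intersection of their kernels is $\eta_Z$ for some $Z\subseteq X$ with
\[
|Z|\leq q\cdot m\cdot q(q+1)^q\cdot q^2=r.
\]
Let $(u,v)\in\eta_Z$. Then $u$ and $v$ lie in the same class $K$, because $\eta_y\leq\nu$. Moreover, every character of $\bar K$ that vanishes on $D$ takes the same value at $u/\psi$ and $v/\psi$. Thus $u\,\delta\,v$.
\end{proof}

\begin{theorem}\label{thm:sufficient}
The alter ego $\mathbb A$ that consists of all algebraic relations and algebraic partial operations of arity at most $n$ strongly dualizes $\algA$.
\end{theorem}

\begin{proof}
Let $\algB\in\ISP(\algA)$ and $W=\Hom(\algB,\algA)$. The continuous homomorphisms $W\to\mathbb A$ form a subalgebra of $\algA^W$, and we identify $\algB$ with the subalgebra of evaluations. Suppose that some continuous homomorphism $\alpha$ is not in $B$, and let $\algC$ be generated by $B\cup\{\alpha\}$.

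We claim that the set $X=\{\pr_w\mid w\in W\}\subseteq\Hom(\algC,\algA)$ is saturated. It separates the points of $C$, and it is a continuous image of the compact space $W$. Suppose that the kernel of $h\in\Hom(\algC,\algA)$ contains that of $(\pr_{w_1},\dots,\pr_{w_l})$, where $1\leq l\leq n$. Then $h=f(\pr_{w_1},\dots,\pr_{w_l})$ for an algebraic partial operation $f$. Its domain contains the image of $\algB$ under $(w_1,\dots,w_l)$, so $w=f(w_1,\dots,w_l)$ is defined and lies in $W$. Every $c\in C$ preserves $f$, which means that $c(w)=h(c)$. Thus $h=\pr_w\in X$, proving the claim.

By Lemma~\ref{lem:separation}, there is $\theta\in\Con(\algC)$ of index at most $m^k$ with $(\alpha/\theta)\cap B=\emptyset$. By Lemma~\ref{lem:factor}, there are $w_1,\dots,w_l\in W$ with $l\leq n$ such that any two members of $C$ that agree at $w_1,\dots,w_l$ are $\theta$-related. But $\alpha$ preserves the algebraic relation $\{(w_1(b),\dots,w_l(b))\mid b\in B\}$, so it agrees with some $b\in B$ at these points. This contradiction shows that $\mathbb A$ dualizes $\algA$.

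Now let $X$ be a closed substructure of $\mathbb A^I$. If $X=\emptyset$, then $\mathbb A$ has no nullary operations, so $\algA$ has no one-element subalgebra. In this case, at each $y\in A^I$ some two term operations differ, and $X$ is term-closed.

If $X\neq\emptyset$, let $\algB\leq\algA^X$ be generated by the projections $p_i\colon X\to A$, $i\in I$. The map $h\mapsto(h(p_i))_{i\in I}$ is a homeomorphism from $\Hom(\algB,\algA)$ onto the smallest term-closed set containing $X$, and we identify the two sets. Then $X$ is closed and separates the points of $B$. It satisfies Definition~\ref{def:saturated}(2), because it is closed under the partial operations of $\mathbb A$. The kernel of any $h\in\Hom(\algB,\algA)$ has index at most $q$, and $qr\leq n$. Hence $h\in X$ by Lemma~\ref{lem:factor} and Definition~\ref{def:saturated}(2). So $X$ is term-closed.
\end{proof}

\section{Algebras with a supernilpotent congruence}\label{sec:supernil}

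In this section $\algS$ is a finite algebra with a Mal'cev term $d$, and we do not assume residual smallness. All invariant relations of $\algS$ have the parallelogram property.

For $\alpha_1,\dots,\alpha_k\in\Con(\algS)$, let $\Delta(\alpha_1,\dots,\alpha_k)\leq\algS^{\{0,1\}^k}$ be generated by the maps that, for some $i$, depend only on the $i$-th argument and take $\alpha_i$-related values. By symmetry, all $2^k$ coordinates of this relation have the same coordinate kernel. Opr\v{s}al~\cite{Oprsal} showed that this kernel is the higher commutator $[\alpha_1,\dots,\alpha_k]$. Equivalently,
\begin{equation}\label{eq:higher}
(a,b)\in[\alpha_1,\dots,\alpha_k]\iff(a,\dots,a,b)\in\Delta(\alpha_1,\dots,\alpha_k),
\end{equation}
where $b$ is placed at $(1,\dots,1)$. For $k=2$ this is the usual commutator. If all $\alpha_i$ equal $\nu$, we write $\Delta_k(\nu)$ and $[\nu]_k$. The congruence $\nu$ is \emph{supernilpotent} if $[\nu]_k=0_\algS$ for some $k$.

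\subsection{The hexagonal lattice}
We index our tuples by the vertex set $V$ of the hexagonal lattice. The parity properties that we need are those behind the color codes of~\cite{BMD}.

Let $\sgn\colon V\to\{1,-1\}$ be the bipartition. Regard the faces as subsets of $V$, and color them with $1,2,3$ so that each vertex $v$ lies in exactly one face $f_c(v)$ of each color $c$. Two distinct faces are disjoint or meet in an edge. For each edge $vw$ there is exactly one $c$ with $f_c(v)\neq f_c(w)$, which we call the color of the edge. The following hold:
\begin{enumerate}[(H1)]
\item The edges of color $c$ form a perfect matching of $V$. They connect the faces of color $c$ into a triangular lattice.
\item After deleting $N$ edges, all but at most $2N^2$ vertices lie in one component.
\end{enumerate}
To see (H2), note that the edges come in three directions, and that omitting one direction partitions $V$ into infinite zigzag paths. Take two such partitions. Each path of the first meets each path of the second in exactly two vertices, and at most $N$ paths of each contain a deleted edge. The remaining paths form a connected set that misses at most $2N^2$ vertices.

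For $\rho_1,\rho_2,\rho_3\in\Con(\algS)$, let $\alg H(\rho_1,\rho_2,\rho_3)\leq\algS^V$ be generated by the tuples with value $t$ on one face of color $c$ and value $s$ elsewhere, where $c\in\{1,2,3\}$ and $s\,\rho_c\,t$. Fix $v_0\in V$. For $a,b\in S$, let $g_{ab}\in S^V$ have value $b$ at $v_0$ and $a$ elsewhere.

\begin{lemma}\label{lem:hexagon}
If $(a,b)\in[\rho_1,\rho_2]\wedge[\rho_1,\rho_3]\wedge[\rho_2,\rho_3]$ and $g_{ab}\notin H(\rho_1,\rho_2,\rho_3)$, then $\algS$ is inherently non-dualizable.
\end{lemma}

\begin{proof}
Write $\alg H=\alg H(\rho_1,\rho_2,\rho_3)$. For a face $f$, let $\kappa_f\in\Con(\alg H)$ relate the tuples that agree outside $f$. For distinct vertices $v,w$, let $e_{vw}$ have value $b$ at $v$ and $w$, and $a$ elsewhere.

Let $vw$ be the common edge of the faces $f,f'$, of colors $c,c'$. Let $1_f$ and $1_{f'}$ be their indicator functions. Send $u\in S^{\{0,1\}^2}$ to the map $\{0,1\}^2\to S^V$ whose value at $(\varepsilon,\varepsilon')$ is the tuple
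\[
z\mapsto u\bigl(\varepsilon\,1_f(z),\,\varepsilon'\,1_{f'}(z)\bigr).
\]
This is a homomorphism, and it takes generators of $\Delta(\rho_c,\rho_{c'})$ to generators of $\Delta(\kappa_f,\kappa_{f'})$. It takes $(a,a,a,b)$ to $(\boldsymbol a,\boldsymbol a,\boldsymbol a,e_{vw})$. By \eqref{eq:higher}, $e_{vw}\in H$ and $(\boldsymbol a,e_{vw})\in[\kappa_f,\kappa_{f'}]$.

Let $J=\{v\mid\sgn v\neq\sgn v_0\}$ and $g_v=e_{v_0v}$ for $v\in J$. If $v,v'\in J$ have a common neighbor $w$, then
\begin{equation}\label{eq:step}
g_{v'}=d(g_v,e_{vw},e_{v'w}).
\end{equation}
Starting from a neighbor of $v_0$, we see that all $g_v$ lie in $H$.

Now let $\algS\in\ISP(\algA)$ with $|A|=q$, let $h\in\Hom(\alg H,\algA)$, and set $\theta=\ker h$. For each edge, order its two faces as $(f,f')$, and call the edge \emph{bad} if $[\kappa_f,\kappa_{f'}]\nleq\theta$. If it is bad and a face $f''$ satisfies $\kappa_{f''}\vee\theta=\kappa_f\vee\theta$, then $f''$ meets $f'$; otherwise $[\kappa_f,\kappa_{f'}]\leq(\kappa_{f''}\wedge\kappa_{f'})\vee\theta=\theta$. Only seven faces meet $f'$, so at most $42$ bad edges have the same value of $\kappa_f\vee\theta$. Hence at most $N=42q^q$ edges are bad.

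Every other edge $vw$ satisfies $h(e_{vw})=h(\boldsymbol a)$. By \eqref{eq:step} and (H2), the map $v\mapsto h(g_v)$ is constant outside a set of at most $2N^2$ vertices. So Lemma~\ref{lem:ghost} applies with $g=g_{ab}$.
\end{proof}

\subsection{Higher commutators}
We next show that the ternary commutator keeps the tuple $g_{ab}$ out of this algebra.

\begin{lemma}\label{lem:notin}
If $g_{ab}\in H(\nu,\nu,\nu)$, then $(a,b)\in[\nu]_3$.
\end{lemma}

\begin{proof}
We factor by the coordinate kernel $[\nu]_3$. Thus we may assume that two members of $\Delta=\Delta_3(\nu)$ that agree at seven coordinates are equal, and we must show that $a=b$.

On the class $K=a/\nu$ define $xy=d(x,a,y)$. This operation has the identity element $a$. Write $x^0=a$ and $x^1=x$. The maps $(x^{\varepsilon_1}y^{\varepsilon_2})z^{\varepsilon_3}$ and $x^{\varepsilon_1}(y^{\varepsilon_2}z^{\varepsilon_3})$ on $\{0,1\}^3$ lie in $\Delta$ and agree at seven coordinates, so $K$ is a monoid. If $ee=e$, then comparing $e^{\varepsilon_1}e^{\varepsilon_2}e^{\varepsilon_3}$ with $\boldsymbol e$ gives $e=a$. Being finite, $K$ is therefore a group.

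Consider maps $F(f_1,f_2,f_3)$ with values in $S$, where $f_c$ ranges over all faces of color $c$. Call $F$ \emph{quadratic} if, whenever we choose two possibly equal faces of each color, the eight resulting values form a member of $\Delta$. The quadratic maps form a subalgebra that contains the constants and is closed under fixing an argument.

Each generator of $\alg H(\nu,\nu,\nu)$ has the form $v\mapsto F(f_1(v),f_2(v),f_3(v))$, where $F$ only tests whether one argument equals a given face. Such an $F$ is quadratic. Hence $g_{ab}$ has this form for a quadratic $F$ that is built from tests for finitely many faces. Write $*$ for any of the other faces. Then $F(*,*,*)=a$, and $F$ takes its values in $K$.

Let $F_c(f_c)$ be obtained from $F$ by setting the other two arguments to $*$. The map $F'=(F_1F_2F_3)^{-1}F$ is quadratic, since inversion in $K$ is a power. It equals $a$ whenever two arguments are $*$. Let $F_{12}(f_1,f_2)=F'(f_1,f_2,*)$, and define $F_{13}$ and $F_{23}$ similarly. The quadratic maps $F'$ and $F_{12}F_{13}F_{23}$ agree whenever some argument is $*$, so they are equal:
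\begin{equation}\label{eq:quadratic}
F=F_1F_2F_3F_{12}F_{13}F_{23}.
\end{equation}
The values of $F_{12}$ lie in the center $Z(K)$. Indeed, fix $f_1,f_2$ and $z\in K$, and write $f^0=*$ and $f^1=f$ for faces $f$. The group commutator of $F_{12}(f_1^{\varepsilon_1},f_2^{\varepsilon_2})$ and $z^{\varepsilon_3}$ is a member of $\Delta$ with value $a$ at seven coordinates, and hence at all eight. The same holds for $F_{13}$ and $F_{23}$.

It follows that $F_1F_2F_3$ is central at the three faces of every $v\neq v_0$. So, if $vw$ is an edge of color $c$ that avoids $v_0$, then $F_c(f_c(v))$ and $F_c(f_c(w))$ are congruent modulo $Z(K)$. The triangular lattice in (H1) stays connected when one edge is removed, and $F_c(*)=a$. Hence all values of $F_c$ are central as well.

Thus \eqref{eq:quadratic} expresses $g_{ab}$ as a product of six maps $V\to Z(K)$. Each of them equals $a$ at all but finitely many vertices. Each is also independent of $f_c(v)$ for some $c$, and so takes equal values at the two ends of every edge of a perfect matching. Therefore $\prod_{v\in V}g_{ab}(v)^{\sgn v}=a$, which means that $b=a$.
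\end{proof}

\begin{theorem}\label{thm:supernil}
Let $\algA$ be a finite Mal'cev algebra. If some finite algebra in $\HSP(\algA)$ has a non-Abelian supernilpotent congruence, then $\algA$ is inherently non-dualizable.
\end{theorem}

\begin{proof}
Write the congruence as $\nu/\delta$, where $\algS\in\ISP(\algA)$ is finite and $\delta\leq\nu$ in $\Con(\algS)$. Then $[\nu]_2\nleq\delta$, while $[\nu]_l\leq\delta$ for some $l>2$. So there are $k\geq2$ and a pair $(a,b)\in[\nu]_k\setminus[\nu]_{k+1}$.

We reduce to the case $k=2$. If $k>2$, let $\algS'=\Delta_{k-2}(\nu)\in\ISP(\algA)$. Regarded as a binary relation on $\algS'$, the algebra $\nu'=\Delta_{k-1}(\nu)$ is reflexive, and hence a congruence. Comparing generators shows that $\Delta_j(\nu')=\Delta_{k-2+j}(\nu)$ for all $j\geq1$. By \eqref{eq:higher}, the pair $(\boldsymbol a,(a,\dots,a,b))$ lies in $[\nu']_2\setminus[\nu']_3$.

For $k=2$, apply Lemmata~\ref{lem:hexagon} and~\ref{lem:notin} with $\rho_1=\rho_2=\rho_3=\nu$.
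\end{proof}

The converse fails, already for nilpotent algebras.

\begin{example}\label{ex:24}
Let $\algS$ be the group $\Z_3\times\Z_2^3$, expanded by the operation $\varphi(l,u)=(|u|,0)$, where $|u|$ is the number of non-zero entries of $u$ modulo $3$. This algebra is nilpotent.

Its variety satisfies $3\varphi(x)\approx0$ and $\varphi(x+2y)\approx\varphi(x)$. So in each of its members, the difference operator $D_h\varphi(x)=\varphi(x+h)-\varphi(x)$ satisfies $D_h^2\varphi=D_h\varphi$. If $[\nu]_k$ is trivial and $h\,\nu\,0$, then \eqref{eq:higher}, applied to $\varepsilon\mapsto D_{\varepsilon_1h}\cdots D_{\varepsilon_kh}\varphi(x)$, gives $D_h\varphi=D_h^k\varphi=0$. Hence $\varphi$ is constant on the classes of every supernilpotent congruence, and every such congruence is Abelian.

Nevertheless, $\algS$ is inherently non-dualizable. Let $\rho_c$ be the kernel of $(l,u)\mapsto u_c$, and let $a=(0,0)$ and $b=(1,0)$. For $e=(0,(0,0,1))$, the map $\varphi(\varepsilon_1e+\varepsilon_2e)-\varphi(\varepsilon_1e)-\varphi(\varepsilon_2e)$ shows that $(a,b)\in[\rho_1,\rho_2]$. The other two commutators are symmetric. Now consider the tuples $(l(v),u(v))_{v\in V}$ that equal some $(l_\infty,u_\infty)$ at all but finitely many vertices, whose component $u_c$ takes equal values at the ends of each edge of color $c$, and that satisfy $\sum_v\sgn(v)(l(v)-l_\infty)=0$. They include the generators of $\alg H(\rho_1,\rho_2,\rho_3)$, and by (H1) they form a subalgebra. They do not include $g_{ab}$, so Lemma~\ref{lem:hexagon} applies.
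\end{example}

\section{Main result}\label{sec:main}

We can now combine Sections~\ref{sec:without} and~\ref{sec:with}.

\begin{theorem}\label{thm:main}
Let $\algA$ be a finite algebra in a residually small congruence modular variety. The following are equivalent:
\begin{enumerate}
\item $\algA$ is dualizable.
\item $\algA$ is strongly dualized by an alter ego of finite type.
\item $\algA$ has a cube term, and $\algS[\nu]\in\ISP(\algA)$ for all $\algS\leq\algA$ and $\nu\in\Con(\algS)$.
\end{enumerate}
Moreover, there is an algorithm that decides whether a given such algebra of finite signature is dualizable.
\end{theorem}

\begin{proof}
Theorems~\ref{thm:moore} and~\ref{thm:necessary} give (1)$\Rightarrow$(3), Theorem~\ref{thm:sufficient} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is trivial. Kazda and Zhuk~\cite{KZ} proved that it is decidable whether a finite algebra has a cube term. The finitely many algebras $\algS[\nu]$ can be computed from $\algA$, and we can test their membership in $\ISP(\algA)$ by listing their homomorphisms into $\algA$.
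\end{proof}

In particular, every duality obtained from the split centralizer condition can be upgraded to a strong one.

\begin{corollary}
A finite group is strongly dualizable if and only if its Sylow subgroups are Abelian. Every finite ring that generates a residually small variety is strongly dualizable.
\end{corollary}

\begin{proof}
A finite group with Abelian Sylow subgroups generates a residually small variety \cite[Chapter 10]{FM}. Finite groups and rings in residually small varieties are dualizable~\cite{KS16}, so Theorem~\ref{thm:main} applies. All other finite groups are non-dualizable~\cite{QS1}.
\end{proof}

For the algebras studied in~\cite{FKRV}, a single test suffices.

\begin{corollary}
A three-element Mal'cev algebra $\algA$ is dualizable if and only if $\algA\times\algA/[1_\algA,1_\algA]\in\ISP(\algA)$.
\end{corollary}

\begin{proof}
The variety $\HSP(\algA)$ is residually small \cite[Section 9]{FKRV}. For $\algS\leq\algA$, the strict inequalities $0_\algS<[\nu,\nu]<\nu$ force $\algS=\algA$ and $\nu=1_\algA$.
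\end{proof}

Finally, we compare our condition with the split centralizer condition of~\cite{KS16}. The latter concerns each $\algS\leq\algA$ and each $\delta$ such that $\algS/\delta$ is subdirectly irreducible with an Abelian monolith, whose centralizer we denote by $\nu/\delta$. It asks for congruences $\alpha,\beta$ of $\algS$ such that, for $\kappa=\alpha\wedge\beta$,
\[
\beta\leq\delta,\qquad\alpha\vee\beta=\nu,\qquad[\alpha,\alpha]\leq\kappa,\qquad\algS/\kappa\in\ISP(\algA).
\]

\begin{example}
Let $\algA$ be the group $G=S_3\times\Z_2$, expanded by all constants. It is a Mal'cev algebra without proper subalgebras. It generates a residually small variety, since constants do not affect congruences. We identify congruences with normal subgroups.

Every non-Abelian normal subgroup of $G$ has derived subgroup $G'=A_3\times\{0\}$, so its linearization embeds into $\algA\times\algA/G'$. The maps $(x,\bar y)\mapsto x\,\chi(\bar x^{-1}\bar y)$, for group homomorphisms $\chi\colon G/G'\to Z(G)$, are homomorphisms $\algA\times\algA/G'\to\algA$ that separate points. So $\algA$ is strongly dualizable.

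However, the split centralizer condition fails for $\delta=A_3\times\Z_2$ and $\nu=G$. The only endomorphism of $\algA$ is the identity and $\kappa\leq\delta$, so $\kappa$ must be trivial. Then $\alpha$ is an Abelian direct factor of $G$. Hence $\alpha\leq Z(G)\leq\delta$, and $\alpha\vee\beta\neq\nu$.

For $S_3$ with all constants, every homomorphism from the linearization $S_3\times\Z_2$ of the full congruence to $S_3$ is surjective, and thus collapses the center. So Theorem~\ref{thm:main} also explains Idziak's example.
\end{example}

\section{Concluding Remarks and Future Directions}\label{sec:future}

Residual smallness cannot be omitted from Theorem~\ref{thm:main}. The quaternion group $Q_8$ has the linearization property, as its proper subgroups are Abelian and $Q_8\times\Z_2^2\in\ISP(Q_8)$, but it is not dualizable. By Theorem~\ref{thm:moore}, what remains of the congruence modular case is the following.

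\begin{problem}
Characterize the dualizable finite algebras with a cube term that generate residually large varieties. Is dualizability decidable for them?
\end{problem}

Example~\ref{ex:24} shows that supernilpotence does not account for all inherently non-dualizable Mal'cev algebras. It would be interesting to know how many of them are detected by Lemma~\ref{lem:hexagon}.

Our proof obtains strong dualities of finite type from Lemma~\ref{lem:factor}, which depends on the identity \eqref{eq:C1}. We do not know whether this dependence is essential.

\begin{problem}
Is every dualizable finite algebra in a congruence modular variety strongly dualized by an alter ego of finite type?
\end{problem}

\end{document}
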